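\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\yesd}{\mathcal{YES}}
\newcommand{\nod}{\mathcal{NO}}
\newcommand{\mconj}{\textup{\textsc{Mconj}}}
\newcommand{\conj}{\textup{\textsc{Conj}}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Constant-Factor Bounds for the Distribution-Free\\ Testing of Conjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
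\maketitle

\begin{abstract}
We determine, up to a constant factor, the number of queries needed for the distribution-free testing of monotone conjunctions over $\{0,1\}^n$. For every distance parameter $\epsilon$ between $n^{-1/2}\log^{3/2}n$ and $1/3$, it is
$$
\Theta\left(\Big(\frac{n}{\epsilon+\epsilon^2\log n}\Big)^{1/3}\right).
$$
This is $\Theta((n/\log n)^{1/3})$ for constant $\epsilon$, and $\Theta((n/\epsilon)^{1/3})$ for $\epsilon\le 1/\log n$. For smaller $\epsilon$, our bounds differ by a factor of at most $O(\log(2+\epsilon n))$. The best previous upper bounds were $O((n^{1/3}/\epsilon^5)\log^7(n/\epsilon))$, due to Chen and Xie, and $\tilde O(n^{1/2}/\epsilon)$, due to Dolev and Ron. The best previous lower bound was $\Omega(n^{1/3}/\log^3n)$ for constant $\epsilon$, also due to Chen and Xie. We further obtain a nearly tight trade-off between samples and black-box queries. Our algorithms are one-sided, our lower bounds apply to two-sided adaptive algorithms, and all results extend to general conjunctions.
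\end{abstract}

\section{Introduction}

A property tester inspects a small part of an unknown object and decides whether the object has a given property or is far from having it \cite{RS96,GGR98}. In the \emph{distribution-free} model of Goldreich, Goldwasser and Ron \cite{GGR98}, the object is a function $f:\{0,1\}^n\to\{0,1\}$, and distance is measured under an unknown distribution $\calD$. The tester may evaluate $f$ at points of its choice and may draw labeled samples from $\calD$. Both kinds of access count as queries.

Monotone conjunctions, the functions $\bigwedge_{i\in S}z_i$ with $S\subseteq[n]$, are a basic test case for this model. Under the uniform distribution they can be tested with a number of queries independent of $n$ \cite{PRS02}. In the distribution-free model, Glasner and Servedio \cite{GS09} showed that $\tilde\Omega(n^{1/5})$ queries are needed, and Dolev and Ron \cite{DR11} gave a tester with $\tilde O(n^{1/2}/\epsilon)$ queries. Chen and Xie \cite{CX16} then found the right exponent of $n$. They gave a tester with $O((n^{1/3}/\epsilon^5)\log^7(n/\epsilon))$ queries, and a lower bound of $\Omega(n^{1/3}/\log^3n)$ for constant $\epsilon$. Subsequent work has treated halfspaces \cite{CP22}, decision lists \cite{CFP24} and sample-based testers \cite{BFH21,CFP24}. For conjunctions, the bounds of \cite{DR11,CX16} are to our knowledge still the best known (see, e.g., the table of bounds in \cite{CFHS26}). They leave a gap of $\log^{10}n$ for constant $\epsilon$, and a polynomial gap when $\epsilon$ is polynomially small.

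In this paper we find both the dependence on $\epsilon$ and the exact power of $\log n$. Let
$$
M(n,\epsilon)=\left(\frac{n}{\epsilon+\epsilon^2\log n}\right)^{1/3}.
$$
Throughout, $n\ge2$, and all hidden constants are absolute.

\begin{theorem}\label{thm:upper}
For every $0<\epsilon\le1$, monotone conjunctions have a one-sided distribution-free tester that makes $O\big(M(n,\epsilon)+\log(2+\epsilon n)/\epsilon\big)$ queries.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $2^{-n}\le\epsilon\le1/3$, every two-sided adaptive distribution-free tester for monotone conjunctions makes $\Omega\big(M(n,\epsilon)+1/\epsilon\big)$ queries.
\end{theorem}

For large $n$, the two theorems give the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
Range of $\epsilon$ & Query complexity\\ \hline
$1/\log n\le\epsilon\le1/3$ & $\Theta\big((n/(\epsilon^2\log n))^{1/3}\big)$\\
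$n^{-1/2}\log^{3/2}n\le\epsilon\le1/\log n$ & $\Theta\big((n/\epsilon)^{1/3}\big)$\\
$1/n<\epsilon<n^{-1/2}\log^{3/2}n$ & $(n/\epsilon)^{1/3}+1/\epsilon$, up to a factor $O(\log(2+\epsilon n))$\\
$2^{-n}\le\epsilon\le1/n$ & $\Theta(1/\epsilon)$
\end{tabular}
\end{center}
In particular, for constant $\epsilon$ the complexity is $\Theta((n/\log n)^{1/3})$, which is $o(n^{1/3})$. At $\epsilon=n^{-1/4}$ it is $\Theta(n^{5/12})$, where the best earlier tester used $\tilde O(n^{3/4})$ queries. We do not remove the logarithmic gap in the third row. The last row is also easy to see directly, since one can query all $n$ strings with a single zero and then check the resulting conjunction on $O(1/\epsilon)$ samples.

Our proofs keep track of the two oracles separately, and this gives a trade-off between them.

\begin{theorem}\label{thm:tradeoff}
Let $0<\epsilon\le1/3$, and let $k$ and $q$ be positive integers.
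\begin{enumerate}
\item If $kq(q+k)\ge n$, then monotone conjunctions have a one-sided distribution-free tester that uses $O(k/\epsilon)$ samples and $O(q+\log(2+\epsilon n)/\epsilon)$ black-box queries.
\item If monotone conjunctions have a two-sided distribution-free tester that uses at most $k/\epsilon$ samples and at most $q$ black-box queries, then $kq(q+k\log(2k))=\Omega(n)$.
\end{enumerate}
\end{theorem}

Consider the two ends of this trade-off for a small constant $\epsilon$. A constant number of samples suffices, and then $\Theta(\sqrt n)$ black-box queries are necessary and sufficient. At the other end, $O(\log n)$ black-box queries and $O(\sqrt n)$ samples suffice, whereas $\tilde\Omega(n)$ samples are needed when there are no black-box queries \cite{CFP24}.

Finally, the same bounds hold when negated variables are allowed.

\begin{theorem}\label{thm:general}
Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:tradeoff} also hold for general conjunctions.
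\end{theorem}

We now describe the ideas informally and compare them with those of \cite{GS09,DR11,CX16}. We identify a string with its set of zero coordinates. A monotone conjunction is then $0$ exactly on the sets that contain one of its variables. The tester has about $k/\epsilon$ samples and $q$ black-box queries.

\subsection{The Lower Bound Approach}

We use the framework of Glasner and Servedio \cite{GS09}, in which the black-box oracle is replaced by a simulation that is accurate on both yes- and no-instances. From Chen and Xie \cite{CX16} we take the idea of building samples from shared random blocks, with one private index hidden in each sample. Their instances consist of triples $A_i$, $B_i$, $A_i\cup B_i$, and their function counts, in each of $\Theta(\log^2n)$ blocks, whether a query has more than $\log^2n$ indices. We use pairs instead of triples, and a block counts as soon as a query touches it.

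About half of the indices are \emph{dead}, and any query containing one of them is answered $0$. Almost all others receive one of $r$ random colors. There are $\Theta(k^2)$ sets $A_i$, each made of $b=\Theta(\log k)$ color classes and one \emph{key} $\alpha_i$. A no-instance is $1$ on $A_i$ but $0$ on $\{\alpha_i\}$. In general, a query that contains $\alpha_i$ can be answered $1$ only if it exhibits half of the colors of $A_i$. The tester is unlikely to sample both $A_i$ and $\{\alpha_i\}$, so it has two ways to proceed.

If it has sampled $\{\alpha_i\}$, it can try to exhibit the colors of $A_i$. Its samples supply $O(kb)$ colors. Because of the dead indices, each black-box query supplies only $O(1)$ more on average. So this attempt fails when $r$ is a large multiple of $q+kb$.

If it has sampled $A_i$, it can try to query $\alpha_i$ while exhibiting few colors of $A_i$. Such a query contains only $O(b)$ of the roughly $bn/r$ indices that are private to $A_i$, so it succeeds with probability $O(r/n)$. Summing over samples and queries shows that $kqr=\Omega(n)$ is necessary.

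\subsection{The Approach of Our Algorithm}

As in \cite{DR11}, we use binary search to assign a \emph{representative} index to each sample on which $f$ is $0$. Let $B$ be the union of the samples on which $f$ is $1$. If $f$ is far from monotone conjunctions, then either $B$ contains a representative that we have already computed, or it hides $\Omega(k)$ representatives that we do not know.

Chen and Xie \cite{CX16} play two tests against each other. A random ``background'' set together with a known representative must have value $0$. A random subset of $B$ must have value $1$. When the latter happens to contain a hidden representative, it resembles the former, and $f$ cannot pass both tests. If backgrounds have density $p$, this happens with probability about $pk$ per query. So we need $p\approx1/(kq)$, and the question is how large a background can be before the resemblance breaks down. In \cite{CX16} the background has size $n^{1/3}$, somewhat below the number of samples. We give two ways to do better.

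The first is to pay for the background with queries. We choose a random set of about $q$ indices, query each singleton, and keep those of value $1$. In later queries we reuse the part of this set outside $B$ and resample the part inside $B$. The resemblance is now exact, because the distribution of the background does not depend on the samples. This allows $pn\approx q$, and hence $kq^2\approx n$.

The second is a union bound in the style of Occam's razor \cite{BEHW87}. Fix a random set $T$. The background $T\cap B$ depends on the samples in a complicated way, but it has only $2^{|T|}$ possible values. Any fixed background that behaves correctly on all but an $\eta$ fraction of representatives will misbehave on a quarter of $k$ independent ones with probability $\eta^{\Omega(k)}$. So $|T|$ can be as large as $k\log(1/\eta)$. We can afford to certify $\eta=n^{-\Omega(1)}$, which gives $qk^2\log n\approx n$.

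These two methods match the two terms in $r\approx q+k\log k$ above. To analyze them without losses, we replace the regular subgraph of the violation graph used in \cite{CX16} by a fractional matching. Passing from vertex covers to fractional matchings by duality is a device that Chen, Fei and Patel \cite{CFP24} used for their birthday paradox lemmas.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:pre} fixes the model and notation. Section \ref{sec:upper} contains the algorithm and its analysis, and Section \ref{sec:lower} the lower bound. General conjunctions are handled in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:pre}

For Boolean functions $f,g$ and a distribution $\calD$ on $\{0,1\}^n$, let $\dist_\calD(f,g)=\Pr_{z\sim\calD}[f(z)\ne g(z)]$. We say that $f$ is \emph{$\epsilon$-far} from a class $\mathfrak C$ with respect to $\calD$ if $\dist_\calD(f,g)\ge\epsilon$ for every $g\in\mathfrak C$.

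\begin{definition}
A \emph{distribution-free tester} for $\mathfrak C$ is a randomized algorithm that is given $\epsilon$ and two oracles. A \emph{black-box query} $z$ returns $f(z)$. A \emph{sample} is a pair $(z,f(z))$, with $z$ drawn independently from $\calD$. For every $(f,\calD)$, the tester must accept with probability at least $2/3$ if $f\in\mathfrak C$, and reject with probability at least $2/3$ if $f$ is $\epsilon$-far from $\mathfrak C$ with respect to $\calD$. It is \emph{one-sided} if it never rejects a member of $\mathfrak C$. Its query complexity is the worst-case total number of samples and black-box queries.
\end{definition}

We write $\mconj$ for the class of monotone conjunctions, including the constant $1$. We write $\conj$ for the class of conjunctions of arbitrary literals, including both constants.

From now on we identify a string $z$ with the set $\{i:z_i=0\}$, and regard $f$ and $\calD$ as defined on subsets of $[n]$. A set $Z$ is a \emph{$0$-set} or a \emph{$1$-set} according to the value of $f(Z)$. Members of $\mconj$ are the functions that are $1$ exactly on the sets disjoint from some fixed $S\subseteq[n]$. A conjunction that is $1$ on $\emptyset$ has no negated variable, so it lies in $\mconj$.

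A \emph{$p$-random} subset of a set contains each element independently with probability $p$. When no set is named, we mean a subset of $[n]$. Logarithms are to base $2$, except for $\ln$. We use two Chernoff bounds. If $X$ is a sum of independent $\{0,1\}$-valued variables with mean $\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\le t]\le e^{-(\mu-t)^2/(2\mu)}\ \ \text{for $0\le t\le\mu$},\qquad
\Pr[X\ge t]\le 2^{-t}\ \ \text{for $t\ge6\mu$}.
\end{equation}

\section{Upper Bound: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

In this section $f$ is an arbitrary Boolean function, and
$$
P=\{j\in[n]:f(\{j\})=0\},\qquad R=[n]\setminus P.
$$
If $f\in\mconj$, then $f(Z)=1$ exactly when $Z\subseteq R$. The algorithm first checks that $f(\emptyset)=1$, so we assume this below.

\subsection{Amortized Search and Representative Indices}

The binary search of \cite{DR11} finds an index of $P$ in a $0$-set with $O(\log n)$ queries. We lower the average cost to $O(\log(2+\epsilon n))$ by using doubling search \cite{BY76} and skipping a set $U$ of indices that earlier searches have passed over. The procedure is in Figure \ref{fig:search}.

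\begin{figure}[t]
\hrule\medskip
\textbf{Algorithm 1: Search.} Input: a $0$-set $X$ and a set $U\subseteq[n]$.
\begin{enumerate}
\item List $X\setminus U$ in increasing order as $e_1,\dots,e_d$, and let $X_t=\{e_1,\dots,e_t\}$. If $f(X_d)=1$, return $\nil$.
\item Query $X_t$ for $t=1,2,4,\dots$ (capped at $d$) until the answer is $0$. Bisect between the last value of $t$ and the one before it ($0$ if there is none) to find $t$ with $f(X_{t-1})=1$ and $f(X_t)=0$. The indices in $X_{t-1}$ are said to be \emph{cleared}.
\item Return $e_t$ if $f(\{e_t\})=0$, and $\nil$ otherwise.
\end{enumerate}
\hrule
\caption{The search procedure.}\label{fig:search}
\end{figure}

The next property is immediate from the description.

\begin{property}\label{prop:search}
Algorithm 1 is deterministic and returns either $\nil$ or an index in $X\cap P$. It clears only indices outside $U$. If it clears $c$ indices, it makes $O(\log(2+c))$ queries. If $f\in\mconj$ and $U\subseteq R$, then it does not return $\nil$, and all cleared indices lie in $R$.
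\end{property}

We choose $U$ by the following \emph{warm-up}. Let $N=\lceil1/\epsilon\rceil$, and pick $\tau\in\{0,\dots,N-1\}$ uniformly. Starting from $U=\emptyset$, draw $\tau$ samples one at a time. Whenever a sample $X$ is a $0$-set, run Algorithm 1 on $(X,U)$ and add the cleared indices to $U$.

After the warm-up, $U$ is never changed. The \emph{representative} $h(X)\in[n]\cup\{\nil\}$ of a $0$-set $X$ is the output of Algorithm 1 on $(X,U)$.

\begin{lemma}\label{lem:warmup}
The warm-up makes $O(\log(2+\epsilon n)/\epsilon)$ black-box queries. Suppose that we then draw a fresh sample $X$, and compute $h(X)$ if $X$ is a $0$-set. This takes $O(\log(2+\epsilon n))$ black-box queries in expectation over the warm-up and $X$.
\end{lemma}

\begin{proof}
Imagine running the warm-up for $N$ steps, and let $c_t$ be the number of indices cleared in step $t$. No index is cleared twice, so $\sum_tc_t\le n$. By concavity, the total number of queries is
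$$
O\Big(\sum_{t=1}^N\log(2+c_t)\Big)=O\big(N\log(2+n/N)\big)=O\big(N\log(2+\epsilon n)\big).
$$
This proves the first claim. The cost of the fresh sample is distributed as the cost of step $\tau+1$, which is a uniformly random one of these $N$ steps. This proves the second.
\end{proof}

\subsection{A One-sided Algorithm for Testing Monotone Conjunctions}

Algorithm 2, in Figure \ref{fig:main}, has two modes, which differ only in Step 2.1. Its parameters are positive integers $k,q$ and a real number $0<\eta\le2^{-64}$. We set
$$
p=\frac1{4kq}.
$$
Mode II will be used only when
\begin{equation}\label{eq:modeII}
qk^2\ln(1/\eta)\ge2n.
\end{equation}

\begin{figure}[t]
\hrule\medskip
\textbf{Algorithm 2: Monotone Conjunctions.}
\begin{description}
\item[Stage 0.] \textsf{Reject} if $f(\emptyset)=0$. Run the warm-up, which fixes $h$.
\item[Stage 1.] \mbox{}
\begin{itemize}
\item[1.1.] Draw a first batch of $\lceil20k/\epsilon\rceil$ samples. Let $B$ be the union of its $1$-sets.
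\item[1.2.] Draw a second batch of $\lceil10/(\eta\epsilon)\rceil$ samples. Compute the set $H$ of representatives of its $0$-sets. \textsf{Reject} if $\nil\in H$ or $H\cap B\ne\emptyset$.
\end{itemize}
\item[Stage 2.] Draw a $p$-random set $W$.
\begin{itemize}
\item[2.1.] \emph{Mode I:} Query $f(\{j\})$ for all $j\in W$, and let $V=W\cap R$. \textsf{Reject} if $W\cap B\cap P\ne\emptyset$.\\
\emph{Mode II:} Let $V=W\cap B$.
\item[2.2.] \textsf{Reject} if $f(V\cup\{j\})=1$ for some index $j\in H$.
\end{itemize}
\item[Stage 3.] Repeat $32q$ times: draw a $p$-random set $T$, and \textsf{Reject} if $f\big((V\setminus B)\cup(T\cap B)\big)=0$.
\item[End.] \textsf{Accept}.
\end{description}
\hrule
\caption{The tester. The set $V$ is the background.}\label{fig:main}
\end{figure}

Lemma \ref{lem:warmup} and the identity $\E|W|=pn$ give the following bounds.

\begin{observation}\label{obs:cost}
On every input, Algorithm 2 draws $O(k/\epsilon+1/(\eta\epsilon))$ samples. The expected number of black-box queries is $O(q+\log(2+\epsilon n)/(\eta\epsilon))$, plus an additional $n/(4kq)$ in Mode I.
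\end{observation}

\begin{lemma}\label{lem:onesided}
Algorithm 2 never rejects a monotone conjunction.
\end{lemma}

\begin{proof}
Let $f\in\mconj$. By Property \ref{prop:search}, $U\subseteq R$ throughout the warm-up, and so $H\subseteq P$. Every $1$-set is contained in $R$, so $B\subseteq R$. In either mode $V\subseteq R$. Therefore Steps 1.2 and 2.1 do not reject, every query in Step 2.2 has value $0$, and every query in Stage 3 has value $1$.
\end{proof}

The main lemma of this section is the following.

\begin{lemma}\label{lem:main}
Let $f$ be $\epsilon$-far from $\mconj$ with respect to $\calD$. Then Algorithm 2 rejects with probability at least $10^{-3}$ in Mode I. The same holds in Mode II provided \eqref{eq:modeII} is satisfied.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper} and part 1 of Theorem \ref{thm:tradeoff}, assuming Lemma \ref{lem:main}]
Stop and accept if the number of black-box queries would exceed $2000$ times the bound of Observation \ref{obs:cost}. By Markov's inequality, a far input is still rejected with probability at least $1/2000$. Running $4000$ independent copies gives a one-sided tester for which Observation \ref{obs:cost} holds in the worst case, up to a constant factor. It remains to choose the parameters.

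Suppose that $\epsilon\le1/\log n$, so that $M(n,\epsilon)=\Theta((n/\epsilon)^{1/3})$. Use Mode I with
$$
\eta=2^{-64},\qquad q=\big\lceil(n/\epsilon)^{1/3}\big\rceil,\qquad k=\lceil\epsilon q\rceil.
$$
Then $n/(kq)\le n/(\epsilon q^2)\le q$ and $k/\epsilon\le q+1/\epsilon$. The total cost is $O(q+\log(2+\epsilon n)/\epsilon)$.

Suppose that $\epsilon>1/\log n$, so that $M(n,\epsilon)=\Theta((n/(\epsilon^2\log n))^{1/3})$. Use Mode II with
$$
\eta=2^{-64}n^{-1/10},\qquad q=\left\lceil\Big(\frac{20n}{\epsilon^2\ln n}\Big)^{1/3}\right\rceil,\qquad k=\lceil\epsilon q\rceil.
$$
Then $qk^2\ln(1/\eta)\ge\epsilon^2q^3(\ln n)/10\ge2n$. The total cost is $O(q+n^{1/10}\log^2n)=O(M(n,\epsilon))$. This proves Theorem \ref{thm:upper}.

For the trade-off, suppose that $kq(q+k)\ge n$, and let $\eta=2^{-64}$. If $q\ge k$, then $n/(kq)\le2q$ and we use Mode I. Otherwise $qk^2\ge n/2$, so \eqref{eq:modeII} holds and we use Mode II.
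\end{proof}

\subsection{A Fractional Matching in the Violation Graph}

Fix any outcome of the warm-up, and hence the map $h$. For $j\in[n]\cup\{\nil\}$ let
$$
w(j)=\Pr_{X\sim\calD}\big[f(X)=0\text{ and }h(X)=j\big],
$$
and extend $w$ additively to sets. The violation bipartite graph of \cite{CX16} joins a $1$-set $Y$ to each representative that it contains. Its vertex covers have large weight when $f$ is far from $\mconj$. We need the dual form of this fact.

\begin{lemma}\label{lem:matching}
Suppose that $f$ is $\epsilon$-far from $\mconj$ with respect to $\calD$, and that $w(\nil)\le\epsilon/2$. Then there is a distribution $\pi$ on pairs $(Y,j)$ with $f(Y)=1$ and $j\in Y$, whose marginals $\mu$ and $\nu$ satisfy
$$
(\epsilon/2)\,\mu(Y)\le\calD(Y)\ \ \text{for all $Y$},\qquad(\epsilon/2)\,\nu(j)\le w(j)\ \ \text{for all $j\in[n]$}.
$$
\end{lemma}

\begin{proof}
Form a network with an arc of capacity $\calD(Y)$ from the source to each $1$-set $Y$, an arc of infinite capacity from $Y$ to each $j\in Y$, and an arc of capacity $w(j)$ from each $j\in[n]$ to the sink. A finite cut consists of the arcs into a family $\mathcal Y$ of $1$-sets and the arcs out of a set $C\subseteq[n]$, where every $1$-set outside $\mathcal Y$ is contained in $C$. Its capacity is $\calD(\mathcal Y)+w(C)$.

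Let $g\in\mconj$ be the function that is $1$ exactly on the subsets of $C$. If $f(Y)=1$ and $g(Y)=0$, then $Y\in\mathcal Y$. If $f(X)=0$ and $g(X)=1$, then $X\subseteq C$, so $h(X)\in C\cup\{\nil\}$. Hence
$$
\epsilon\le\dist_\calD(f,g)\le\calD(\mathcal Y)+w(C)+\epsilon/2.
$$
Every cut therefore has capacity at least $\epsilon/2$, and there is a flow of value $\epsilon/2$. Let $\pi(Y,j)$ be $2/\epsilon$ times the flow from $Y$ to $j$.
\end{proof}

\subsection{Analysis of Algorithm 2}

We prove Lemma \ref{lem:main} conditioned on the fixed outcome of the warm-up. Let $\rho=10^{-3}$, and suppose for a contradiction that the algorithm rejects with probability less than $\rho$. For the analysis, we let it carry out all of its steps even after it has found a reason to reject.

\subsubsection{Analysis of Stages 1 and 2}

By the size of the second batch, every fixed $C\subseteq[n]\cup\{\nil\}$ satisfies
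\begin{equation}\label{eq:hit}
w(C)\ge\eta\epsilon/2\quad\Longrightarrow\quad\Pr[H\cap C\ne\emptyset]\ge1-e^{-5}>1/2.
\end{equation}
Taking $C=\{\nil\}$ shows that $w(\nil)<\epsilon/2$, since otherwise Step 1.2 would reject too often. Let $\pi,\mu,\nu$ be given by Lemma \ref{lem:matching}. Note that $\nu$ is supported on $P$, and that \eqref{eq:hit} applies to every $C$ with $\nu(C)>\eta$.

\begin{definition}
A set $Z\subseteq[n]$ is \emph{reliable} if $\Pr_{j\sim\nu}[f(Z\cup\{j\})=1]\le\eta$.
\end{definition}

The second batch is independent of $(B,V)$. So if $\nu(B)>\eta$, then Step 1.2 rejects with conditional probability more than $1/2$. If $V$ is not reliable, the same is true of Step 2.2. It follows that
\begin{equation}\label{eq:pass}
\Pr[\nu(B)>\eta]\le2\rho\qquad\text{and}\qquad\Pr[V\text{ is not reliable}]\le2\rho.
\end{equation}

By Lemma \ref{lem:matching} we can write $\calD=(\epsilon/2)\mu+(1-\epsilon/2)\calD'$ for some distribution $\calD'$. We may therefore generate the first batch as follows. Let $(Y_1,j_1),(Y_2,j_2),\dots$ be independent draws from $\pi$. Each sample is independently \emph{marked} with probability $\epsilon/2$. The $i$th marked sample is $Y_i$, and unmarked samples are drawn from $\calD'$. Let $\calF$ denote all the randomness of this process, and let $J=\{j_1,\dots,j_k\}$. The indices $j_1,\dots,j_k$ are independent draws from $\nu$, and $J\subseteq P$.

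\begin{lemma}\label{lem:marks}
Let $\calG$ be the event that $J\subseteq B$ and $|J|\ge3k/4$. Then $\Pr[\calG]\ge0.97$.
\end{lemma}

\begin{proof}
The expected number of marked samples is at least $10k$. By \eqref{eq:chernoff}, there are at least $k$ of them except with probability $e^{-4k}<0.02$. In that case $J\subseteq B$.

Call $i\le k$ a \emph{light repeat} if $j_i\in\{j_1,\dots,j_{i-1}\}$ and $\nu(\{j_1,\dots,j_{i-1}\})\le\eta$. Each $i$ is a light repeat with probability at most $\eta$. So there are more than $k/4$ light repeats with probability at most $4\eta$. If $J\subseteq B$ and $\nu(B)\le\eta$, then every repeated index is a light repeat. By \eqref{eq:pass}, $\calG$ fails with probability at most $0.02+4\eta+2\rho<0.03$.
\end{proof}

Let $T$ be a $p$-random set, independent of everything else. Given $\calF$ and $W$, one iteration of Stage 3 rejects with probability
$$
\gamma=\Pr_T\big[f\big((V\setminus B)\cup(T\cap B)\big)=0\big].
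$$
We show that $\gamma=\Omega(pk)$ most of the time, in each mode.

\subsubsection{Analysis of Stage 3 in Mode I}

\begin{lemma}\label{lem:modeI}
In Mode I, $\gamma\ge pk/8$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
Let $D=B\cap P$. The query in Stage 3 is $Z\cup(T\cap D)$, where
$$
Z=\big(W\cap(R\setminus B)\big)\cup\big(T\cap R\cap B\big).
$$
For every outcome of $\calF$, the set $Z$ is a $p$-random subset of $R$. Hence $Z$ is independent of $j_1,\dots,j_k$ and has the same distribution as $V=W\cap R$. By \eqref{eq:pass}, for each $i\le k$,
$$
\Pr\big[f(Z\cup\{j_i\})=1\big]\le2\rho+\eta.
$$
Let $\phi(j)=\Pr_T[f(Z\cup\{j\})=1]$, which depends on $\calF$ and $W$. By Markov's inequality,
\begin{equation}\label{eq:phi}
\sum_{j\in J}\phi(j)\le\sum_{i=1}^k\phi(j_i)\le k/4
\end{equation}
except with probability $4(2\rho+\eta)<0.01$.

If $p|D|>1$, then $W$ meets $D$ with probability at least $1-1/e$, and Step 2.1 rejects. So $p|D|\le1$ except with probability $2\rho$.

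With probability at least $0.9$, then, we have $\calG$, inequality \eqref{eq:phi} and $p|D|\le1$. Fix such an outcome of $\calF$ and $W$. Then $J\subseteq D$, and $(1-p)^{|D|}\ge(1-p)^{1/p}\ge1/4$. The sets $Z$ and $T\cap D$ depend on disjoint coordinates of $T$, so they are independent. Summing over the disjoint events $T\cap D=\{j\}$ for $j\in J$, we get
$$
\gamma\ge\sum_{j\in J}p(1-p)^{|D|-1}\big(1-\phi(j)\big)\ge\frac p4\Big(\frac{3k}4-\frac k4\Big)=\frac{pk}8.\qedhere
$$
\end{proof}

\subsubsection{Analysis of Stage 3 in Mode II}

\begin{lemma}\label{lem:modeII}
In Mode II, under \eqref{eq:modeII}, $\gamma\ge pk/8$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
Here $V\subseteq B$, so $\gamma=\Pr_T[f(T\cap B)=0]$. Call $T$ \emph{deceptive} if there is a reliable $Z\subseteq T$ such that $f(Z\cup\{j_i\})=1$ for at least $k/4$ values of $i\le k$.

Reliability is defined by $f$ and $\nu$ alone. So for a fixed reliable $Z$, this happens with probability at most $2^k\eta^{k/4}$ over $j_1,\dots,j_k$. Condition \eqref{eq:modeII} says that $pn\le(k/8)\ln(1/\eta)$, which gives
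$$
\E\big[2^{|T|}\big]=(1+p)^n\le e^{pn}\le\eta^{-k/8}.
$$
Since $T$ is independent of $j_1,\dots,j_k$, a union bound over its subsets yields
$$
\Pr[T\text{ is deceptive}]\le\eta^{-k/8}\cdot2^k\eta^{k/4}=(2\eta^{1/8})^k\le2^{-7}.
$$
Also, $T\cap B$ has the same distribution as $V$, so by \eqref{eq:pass} it is unreliable with probability at most $2\rho$. These two probabilities sum to less than $0.01$. By Markov's inequality, with probability at least $0.96$ over $\calF$,
\begin{equation}\label{eq:goodF}
\Pr_T\big[T\text{ is deceptive or }T\cap B\text{ is not reliable}\big]\le1/4.
\end{equation}

With probability at least $0.9$, both $\calG$ and \eqref{eq:goodF} hold. Fix such an outcome of $\calF$. Call $T$ \emph{useful} if it is not deceptive, $T\cap B$ is reliable, and $T\cap J=\emptyset$. Since $p|J|\le pk\le1/4$, the set $T$ is useful with probability at least $1/2$.

For a useful $T$, at least $|J|-k/4\ge k/2$ indices $j\in J$ satisfy $f((T\cap B)\cup\{j\})=0$. For each of them let $T'=T\cup\{j\}$. As $j\in B$, we have $f(T'\cap B)=0$. The pair $(T,j)$ can be recovered from $T'$, because $T'\cap J=\{j\}$. Finally, the probability of $T'$ as a $p$-random set is $p/(1-p)$ times that of $T$. Summing over all such pairs gives
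$$
\gamma\ge\frac p{1-p}\cdot\frac k2\cdot\frac12\ge\frac{pk}4.\qedhere
$$
\end{proof}

\subsubsection{Finishing the Proof of Lemma \ref{lem:main}}

In either mode, with probability at least $0.9$ we have $\gamma\ge pk/8=1/(32q)$. Given $\calF$ and $W$, the $32q$ iterations of Stage 3 are independent. So Stage 3 rejects with probability at least $0.9(1-1/e)>\rho$. This contradicts our assumption and proves Lemma \ref{lem:main}.\qed

\section{Lower Bound: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix $0<\epsilon\le1/3$ and positive integers $k,q$. We use the parameters
$$
K=200k,\qquad m=50K^2,\qquad b=4\lceil\log(100K)\rceil,\qquad d=\lceil24(K+200q/b)\rceil,\qquad r=bd.
$$
Since $4\le b\le K$, they satisfy
\begin{equation}\label{eq:r}
24(Kb+200q)\le r\le50(qK)^2,\qquad m\le Kr,\qquad r=O\big(q+k\log(2k)\big).
\end{equation}
To treat both classes at once, we say that an algorithm is a \emph{weak tester} if it accepts every $f\in\mconj$ with probability at least $2/3$, and rejects every $f$ that is $\epsilon$-far from $\conj$ with probability at least $2/3$. A tester for either $\mconj$ or $\conj$ is a weak tester.

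\begin{lemma}\label{lem:lowermain}
If $n\ge10^5qKr$, then no weak tester uses at most $k/\epsilon$ samples and at most $q$ black-box queries.
\end{lemma}

By \eqref{eq:r}, this implies part 2 of Theorem \ref{thm:tradeoff}. Until the proof of the lemma is complete, we assume that $n\ge10^5qKr$. In particular $qm\le n/10^5$.

\subsection{The Two Distributions $\yesd$ and $\nod$}

There are $r$ \emph{colors}, the elements of $[b]\times[d]$. Both distributions start by drawing a \emph{layout}.
\begin{enumerate}
\item Choose distinct \emph{keys} $\alpha_1,\dots,\alpha_m\in[n]$ uniformly at random.
\item Independently, make each remaining index \emph{dead} with probability $1/2$, and otherwise give it a uniformly random color.
\item For each $i\in[m]$, independently form a \emph{palette} $\Lambda_i$ by choosing one uniformly random color from each of the $b$ rows $\{a\}\times[d]$.
\item Let $A_i$ consist of $\alpha_i$ and all indices whose color is in $\Lambda_i$.
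\end{enumerate}
The \emph{label} of an index records which key it is, or that it is dead, or its color. We say that a set $Z$ \emph{unlocks} $i$ if at least $b/2$ distinct colors of $\Lambda_i$ occur in $Z$.

\medskip
\noindent\textbf{The distribution $\yesd$.} Draw a layout and an independent uniform $\sigma\in\{0,1\}^m$. Let $f(Z)=1$ if and only if $Z$ contains no dead index and no key $\alpha_i$ with $\sigma_i=0$. Clearly $f\in\mconj$. The distribution $\calD_f$ has mass $1-2\epsilon$ on $\emptyset$. For each $i$, it has mass $2\epsilon/m$ on $A_i$ if $\sigma_i=1$, and on $\{\alpha_i\}$ if $\sigma_i=0$.

\medskip
\noindent\textbf{The distribution $\nod$.} Draw a layout. Let $g(Z)=1$ if and only if $Z$ contains no dead index and unlocks every $i$ for which $\alpha_i\in Z$. The distribution $\calD_g$ has mass $1-2\epsilon$ on $\emptyset$, and for each $i$ it has mass $\epsilon/m$ on each of $A_i$ and $\{\alpha_i\}$.

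\medskip
A layout is \emph{balanced} if at least $n/3$ indices are dead and every color occurs at least $n/(4r)$ times. Let $E_0$ be the event that the layout is not balanced.

\begin{lemma}\label{lem:balanced}
We have $\Pr[E_0]\le0.01$. If the layout is balanced, then $g(A_i)=1$ and $g(\{\alpha_i\})=0$ for all $i$, and $g$ is $\epsilon$-far from $\conj$ with respect to $\calD_g$.
\end{lemma}

\begin{proof}
The number of dead indices is binomial with mean between $0.49n$ and $0.5n$. The number of indices of a given color is binomial with mean between $0.49n/r$ and $0.5n/r$. By \eqref{eq:chernoff} and \eqref{eq:r},
$$
\Pr[E_0]\le e^{-n/50}+re^{-n/(20r)}\le e^{-n/50}+50(qK)^2e^{-5000qK}<0.01.
$$

In a balanced layout, $A_i$ contains all colors of $\Lambda_i$, no dead index, and no key except $\alpha_i$. So $g(A_i)=1$. Also $g(\{\alpha_i\})=0$ and $g(\emptyset)=1$. A conjunction that is $0$ on $\emptyset$ disagrees with $g$ on mass at least $1-2\epsilon\ge\epsilon$. Any other conjunction is monotone. Since $\alpha_i\in A_i$, it disagrees with $g$ on $A_i$ or on $\{\alpha_i\}$, for each $i$. These $2m$ sets are distinct, so the total mass is at least $\epsilon$.
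\end{proof}

We also record that a palette has little overlap with any small set of colors.

\begin{property}\label{prop:palette}
If $\Gamma$ is a fixed set of at most $r/24$ colors, then $\Pr[\,|\Lambda_i\cap\Gamma|\ge b/4\,]\le1/(100K)$.
\end{property}

Indeed, $|\Lambda_i\cap\Gamma|$ is a sum of $b$ independent indicators with mean $|\Gamma|/d\le b/24$. So \eqref{eq:chernoff} bounds the probability by $2^{-b/4}\le1/(100K)$.

\subsection{Simulating the Black-Box Oracle}

Let $\calA$ be an algorithm that uses at most $k/\epsilon$ samples and $q$ black-box queries. We may assume that it draws all $\lfloor k/\epsilon\rfloor$ samples first. We couple its runs on $\yesd$ and $\nod$ by using the same layout, the same internal coins, and the following common source of samples.

Draw a \emph{pattern}, which has one entry for each sample. Independently, each entry is blank with probability $1-2\epsilon$, and is otherwise a uniform $i\in[m]$. A blank entry gives the sample $\emptyset$. In the $\yesd$ run, an entry $i$ gives $A_i$ if $\sigma_i=1$ and $\{\alpha_i\}$ if $\sigma_i=0$. In the $\nod$ run we do the same at the first occurrence of $i$, and use a fresh fair coin in place of $\sigma_i$ at later occurrences. Since $(g,\calD_g)$ does not depend on $\sigma$, both runs receive correctly distributed samples.

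The pattern is \emph{good} if it has at most $K$ non-blank entries and they are distinct. The expected number of non-blank entries is at most $2k$. So the pattern fails to be good with probability at most
\begin{equation}\label{eq:pattern}
\frac{2k}K+\frac{K^2}{2m}=0.02.
\end{equation}

We now fix a good pattern, the vector $\sigma$, and the coins of $\calA$. Until Section \ref{sec:together}, all probabilities are over the layout, which is independent of these choices. For $c\in\{0,1\}$, let $I_c$ be the set of $i$ that occur in the pattern and have $\sigma_i=c$. Apart from $\emptyset$, both runs receive the sets $A_i$ for $i\in I_1$ and $\{\alpha_i\}$ for $i\in I_0$. Their values under $f$ are $1$ and $0$, respectively, and the same is true under $g$ when the layout is balanced.

In the \emph{simulated run}, $\calA$ receives these samples with these values, and its black-box queries are answered by
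$$
f^*(Z)=\begin{cases}1&\text{if every index in $Z$ is colored or is a key $\alpha_i$ with $i\in I_1$,}\\0&\text{otherwise.}\end{cases}
$$
From here on, ``query'' means one of the at most $q$ black-box queries of the simulated run. If the layout is balanced and $f$ and $g$ agree with $f^*$ on every query, then by induction all three runs are identical.

Let $L$ be the set of indices that lie in no sample. For each query $Z$ in turn, we \emph{scan} $Z\cap L$ in increasing order, looking at labels, and \emph{stop} at the first index that is not colored, if there is one. An index is \emph{inspected} if some scan looks at its label. The value $f^*(Z)$ is determined by the samples and the scan of $Z$. It is $0$ exactly when the scan stops or $Z$ contains some $\alpha_i$ with $i\in I_0$.

Let $E_1$ be the event that more than $200q$ distinct indices are inspected, or that some inspected index is a key.

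\begin{lemma}\label{lem:E1}
$\Pr[E_1\setminus E_0]\le0.02$.
\end{lemma}

\begin{proof}
Condition on the palettes $\Lambda_i$ for $i\in I_1$, on the set $L$, and on the labels of all indices outside $L$. This determines the samples. All dead indices lie in $L$, so we may assume that $|L|\ge n/3$.

About the indices of $L$, the conditioning says only that none is a sampled key and none has a color in $\bigcup_{i\in I_1}\Lambda_i$. So the unsampled keys occupy uniformly random distinct positions in $L$. Given these positions, the other labels in $L$ are independent and identically distributed, and each is ``dead'' with probability at least $1/2$. The next index to be inspected is always determined by the conditioning and the labels inspected so far. Hence, at every moment, the same description applies to the uninspected part of $L$ and the keys not yet found.

In particular, each newly inspected index is uncolored with conditional probability at least $1/2$. Each scan meets at most one uncolored index, so at most $q$ inspected indices are uncolored. The expected number of inspected indices is therefore at most $2q$, and this number exceeds $200q$ with probability at most $0.01$.

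Each of the first $200q$ inspected indices is a key with conditional probability at most $m/(n/3-200q)\le4m/n$. So one of them is a key with probability at most $800qm/n<0.01$.
\end{proof}

\subsection{The Simulation When $(f,\calD_f)\sim\yesd$}

\begin{lemma}\label{lem:yes}
If $E_1$ does not occur, then $f(Z)=f^*(Z)$ for every query $Z$.
\end{lemma}

\begin{proof}
If the scan of $Z$ stops, it stops at a dead index, and both values are $0$. Otherwise $Z$ contains no dead index and no unsampled key. Both values are then $0$ if $Z$ contains some $\alpha_i$ with $i\in I_0$, and $1$ if it does not.
\end{proof}

\subsection{The Simulation When $(g,\calD_g)\sim\nod$}

Let $\Gamma$ be the set of colors that lie in $\bigcup_{i\in I_1}\Lambda_i$ or belong to an inspected index. We consider two more events.
\begin{itemize}
\item[] Event $E_2$: some $i\in I_0$ has $|\Lambda_i\cap\Gamma|\ge b/4$.
\item[] Event $E_3$: for some $i\in I_1$, some query contains $\alpha_i$ but does not unlock $i$.
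\end{itemize}

\begin{lemma}\label{lem:no}
If none of $E_1,E_2,E_3$ occurs, then $g(Z)=f^*(Z)$ for every query $Z$.
\end{lemma}

\begin{proof}
If the scan of $Z$ stops, it stops at a dead index, and both values are $0$. Otherwise $Z$ contains no dead index and no unsampled key, and every color that occurs in $Z$ lies in $\Gamma$.

Suppose that $Z$ contains some $\alpha_i$ with $i\in I_0$. Then $f^*(Z)=0$. Since $E_2$ does not occur, $Z$ does not unlock $i$, and $g(Z)=0$. In the remaining case, every key $\alpha_i\in Z$ has $i\in I_1$, so $f^*(Z)=1$. Since $E_3$ does not occur, $Z$ unlocks every such $i$, and $g(Z)=1$.
\end{proof}

\begin{lemma}\label{lem:E2}
$\Pr[E_2\setminus E_1]\le0.01$.
\end{lemma}

\begin{proof}
The simulated run, the set $\Gamma$ and the event $E_1$ are determined by the labels and the palettes $\Lambda_i$ with $i\in I_1$. The palettes with $i\in I_0$ are independent of these. If $E_1$ does not occur, then $|\Gamma|\le Kb+200q\le r/24$. Now apply Property \ref{prop:palette} to each of the at most $K$ elements of $I_0$.
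\end{proof}

\begin{lemma}\label{lem:E3}
$\Pr[E_3\setminus E_0]\le0.02$.
\end{lemma}

\begin{proof}
For $i\in I_1$, let $\Lambda_i^*$ be the set of colors of $\Lambda_i$ that lie in no other palette $\Lambda_{i'}$ with $i'\in I_1$. Let $A_i^*$ consist of $\alpha_i$ and the indices whose color is in $\Lambda_i^*$. The other palettes contain at most $Kb\le r/24$ colors. By Property \ref{prop:palette}, with probability at least $0.99$ every $i\in I_1$ has $|\Lambda_i^*|\ge3b/4$. If the layout is also balanced, then every $i\in I_1$ satisfies
\begin{equation}\label{eq:private}
|\Lambda_i^*|\ge\frac{3b}4\qquad\text{and}\qquad|A_i^*|\ge\frac{3bn}{16r}.
\end{equation}

Fix $i\in I_1$. Condition on all palettes, on the set $A_i^*$, and on the labels of all indices outside $A_i^*$. This determines whether \eqref{eq:private} holds for $i$, and we assume that it does. The conditioning also determines the samples, since $A_i^*$ is contained in $A_i$ and is disjoint from the other sampled sets. It determines $f^*$ as well, since $f^*$ treats $\alpha_i$ like a colored index. So all queries are now fixed.

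All labelings of $A_i^*$ consistent with the conditioning are equally likely. That is, $\alpha_i$ is uniform in $A_i^*$, and the other indices of $A_i^*$ have independent uniform colors in $\Lambda_i^*$.

Let $Z$ be a query with $z=|Z\cap A_i^*|\ge1$. It contains $\alpha_i$ with probability $z/|A_i^*|$. If it does so without unlocking $i$, then the colors of the other $z-1$ indices of $Z\cap A_i^*$ all lie in a subset of $\Lambda_i^*$ of size less than $b/2\le(2/3)|\Lambda_i^*|$. There are at most $2^b$ such subsets. Therefore
$$
\Pr\big[\alpha_i\in Z\text{ and $Z$ does not unlock $i$}\big]\le\frac{z\cdot\min\{1,\,2^b(2/3)^{z-1}\}}{|A_i^*|}.
$$
The numerator is at most $3b$. This is clear for $z\le3b$. For $z>3b$, the function $z(2/3)^{z-1}$ is decreasing, so the numerator is at most $(3b+1)(16/27)^b\le3b$. By \eqref{eq:private}, the probability is at most $16r/n$.

A union bound over the queries and over $i\in I_1$ gives $\Pr[E_3\setminus E_0]\le0.01+16qKr/n\le0.02$.
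\end{proof}

\subsection{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Lemma \ref{lem:lowermain}]
By \eqref{eq:pattern} and Lemmas \ref{lem:balanced}, \ref{lem:E1}, \ref{lem:E2} and \ref{lem:E3}, the pattern is good and none of $E_0,\dots,E_3$ occurs, except with probability
$$
0.02+0.01+0.02+0.01+0.02=0.08.
$$
In that case the layout is balanced, and by Lemmas \ref{lem:yes} and \ref{lem:no} the $\yesd$ run and the $\nod$ run are identical. If $\calA$ were a weak tester, Lemma \ref{lem:balanced} would give
$$
\tfrac23\le\Pr[\calA\text{ accepts }(f,\calD_f)]\le\Pr[\calA\text{ accepts }(g,\calD_g)\text{ and the layout is balanced}]+0.08\le\tfrac13+0.08,
$$
which is false.
\end{proof}

We now drop the assumption on $n$. The term $1/\epsilon$ in Theorem \ref{thm:lower} comes from a standard argument, which we include for completeness.

\begin{lemma}\label{lem:eps}
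If $2^{-n}\le\epsilon\le1/3$, then every weak tester has query complexity at least $1/(6\epsilon)$.
\end{lemma}

\begin{proof}
In the yes-instance, the function is the constant $1$ and the distribution is uniform on the two sets $\emptyset$ and $[n]$. For the no-instance, choose $X$ uniformly among the other $2^n-2$ sets, change the value at $X$ to $0$, and replace each sample by $X$ with probability $\epsilon$. The only conjunction that is $1$ on both $\emptyset$ and $[n]$ is the constant $1$. Since $(1-\epsilon)/2\ge\epsilon$, the no-instance is $\epsilon$-far from $\conj$.

The run on the yes-instance is independent of $X$ and of the replacements. Each of its samples is replaced with probability $\epsilon$, and each of its black-box queries equals $X$ with probability at most $1/(2^n-2)\le2\epsilon$. With $Q$ queries in total, the two runs differ with probability at most $2\epsilon Q$. This must be at least $1/3$.
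\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider a weak tester with query complexity $Q$, and let $k=\lceil\epsilon Q\rceil$. By Lemma \ref{lem:eps}, $Q\ge1/(6\epsilon)$, and so $k\le7\epsilon Q$. If $k>n$, then $Q\ge n/(7\epsilon)\ge M(n,\epsilon)/7$. Otherwise $\log(2k)\le2\log n$, and Lemma \ref{lem:lowermain} with $q=Q$ gives
$$
n=O\big(kQ(Q+k\log n)\big)=O\big(Q^3(\epsilon+\epsilon^2\log n)\big).
$$
In both cases $Q=\Omega(M(n,\epsilon)+1/\epsilon)$.
\end{proof}

\section{Extending the Bounds to General Conjunctions}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bounds of Section \ref{sec:lower} were proved for weak testers, so they hold for $\conj$.

For the upper bounds we use the reduction of Chen and Xie \cite{CX16}. Draw $\lceil3/\epsilon\rceil$ samples, and accept if none is a $1$-set. Otherwise let $C$ be the first $1$-set. Define $f_C(Z)=f(Z\mathbin{\triangle}C)$, and let $\calD_C$ be the distribution of $Z\mathbin{\triangle}C$ for $Z\sim\calD$. Each oracle call to $(f_C,\calD_C)$ can be simulated by one call of the same kind to $(f,\calD)$. Run the tester for $\mconj$ twice on $(f_C,\calD_C)$, and reject if either run rejects.

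Flipping a fixed set of coordinates maps $\conj$ onto itself and preserves distances. If $f\in\conj$, then $f_C$ is a conjunction with $f_C(\emptyset)=1$. Hence $f_C\in\mconj$ and the algorithm accepts.

Suppose that $f$ is $\epsilon$-far from $\conj$ with respect to $\calD$. The constant $0$ is a conjunction, so the $1$-sets have mass at least $\epsilon$, and $C$ is found with probability at least $1-e^{-3}$. Then $f_C$ is $\epsilon$-far from $\conj$, and hence from $\mconj$, with respect to $\calD_C$. The algorithm rejects with probability at least $(1-e^{-3})\cdot8/9>2/3$. The $O(1/\epsilon)$ extra samples are absorbed in the stated bounds.
\end{proof}

\end{document}
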